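\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{The Optimal Regression Depth of Flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for all $0\le k<d$ and all $n$, there are $n$ points in $\R^d$ for which no $k$-flat has regression depth greater than $\lceil n/N\rceil+k$, where $N=(k+1)(d-k)+1$. Since Mizera proved that depth $\lceil n/N\rceil$ can always be attained, this settles a conjecture of Bern and Eppstein. We also draw consequences for measures and for partitions of the data, and give polynomial time algorithms that approach the optimal depth when $k=o(d)$ and come within a factor of two of it for hyperplanes.
\end{abstract}

\section{Introduction}

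A depth function in robust statistics scores a fit by the number of observations that must be discarded before the data stop supporting it. The first question about any such function is how much depth can be guaranteed for arbitrary data. For fitting a point to $n$ sites in $\R^d$, the answer is the fraction $1/(d+1)$ of Rado's center point theorem \cite{Rad}. For fitting a hyperplane, Rousseeuw and Hubert \cite{RH1,RH2} defined {\em regression depth} and showed that no larger fraction can be guaranteed. Amenta, Bern, Eppstein, and Teng \cite{ABET} proved that this fraction is again attained.

The proof in \cite{ABET} treats both kinds of depth as a {\em crossing distance} from a flat at infinity. Bern and Eppstein \cite{BE} extended this idea to multivariate regression, where a $k$-flat is fitted to data with $k$ independent and $d-k$ dependent variables. The regression depth of such a flat is the least number of sites in a closed double wedge bounded by a vertical hyperplane and a hyperplane through the flat. Points and hyperplanes are the cases $k=0$ and $k=d-1$. Estimators that maximize this depth have minimax optimal error rates under contamination \cite{Gao}. Let $R(d,k)$ be the least constant such that every set of $n$ sites has a $k$-flat of depth at least $n/R(d,k)$. In 1999, Bern and Eppstein proved that it is finite and proposed its value:

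\begin{conjecture}[Bern and Eppstein]\label{conj}
$R(d,k)=(k+1)(d-k)+1$.
\end{conjecture}

The inequality $R(d,k)\le(k+1)(d-k)+1$ was proved for $k=1$ in \cite{BE} and in general by Mizera \cite{Miz}. It is also contained in the projective center point theorem of Karasev and Matschke \cite{KM}. The opposite inequality has remained open. Bern and Eppstein found an example showing that $R(3,1)=5$, and suggested how it might extend to lines in higher dimensions. As far as we know, this is the only value determined so far with $0<k<d-1$, and no lower bound superlinear in $d$ was known.

Mizera's argument might well seem wasteful. It protects the fit against every direction in the $(k+1)(d-k)$-dimensional space of coefficient matrices, whereas double wedges test only the matrices of rank one, which form a family with $d-1$ parameters up to scale. One could therefore hope for depth of order $n/d$ for every $k$, in place of the conjectured value of about $4n/d^2$ at $k=d/2$.

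We prove Conjecture~\ref{conj} for all $d$ and $k$. We construct sites for which every $k$-flat has depth at most
\[
\left\lceil\frac{n}{(k+1)(d-k)+1}\right\rceil+k .
\]
The construction is explicit. We first find a short sequence of linear forms with a property stated in terms of sign changes, and then use a totally positive matrix to turn this sequence into a point set. It follows that $R(d,k)=R(d,d-k-1)$, which answers another question from \cite{BE}. The same sites show that the corresponding constants for measures and for Tverberg-type partitions cannot be improved.

Finally we consider the problem, left open in \cite{ABET,BE}, of finding deep flats efficiently. Here our results are partial. In time polynomial in the input size, with $d$ variable, we find a $k$-flat with asymptotically optimal guaranteed depth when $k=o(d)$, and a hyperplane of depth $\lceil n/(2d)\rceil$.

\section{Overview of the Proof}

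Throughout the paper we write
\[
p=k+1,\qquad m=d-k,\qquad N=pm+1.
\]
We want $N$ groups of sites such that every flat has a double wedge containing essentially only one group. Tight clusters in arbitrary position will not do, since a flat can pass through $p$ of them and cut each one.

Instead we order the sites so that the vertical hyperplanes realize all sign patterns with at most $k$ sign changes, as they would on a moment curve. A flat then has small depth if some hyperplane through it gives a sign pattern that has at most $k$ changes once a single group is ignored. Lemma~\ref{kernel} lets us represent each group by one number, provided that the ignored number is not much larger in absolute value than its neighbors.

This leaves a problem about vectors of length $N$, which we divide into $p$ blocks. A hyperplane through the flat is given by a vector $g\in\R^m$. Each of the $N$ entries is a linear form in $g$ chosen by us, minus a threshold that is common to its block. The thresholds are linear forms in $g$ determined by the flat, so they are arbitrary. We need a $g$ for which some block lies above its threshold except at one entry, the earlier blocks cross their thresholds only downwards, and the later blocks cross theirs only upwards (Lemma~\ref{count}).

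The difficulty is that the same $m$ variables must serve all $p$ blocks. Isolating one entry of a block uses up our freedom, and makes a dip at that entry in the other blocks too. In the earlier blocks we hide the dip in a decreasing sequence (Lemma~\ref{shape}). In a later block the threshold may pass through the dip, creating two extra sign changes. We therefore choose the block to be isolated as late as possible, which makes the coefficients of all later thresholds nearly nonpositive (Lemma~\ref{light}). Then we try $p$ widely separated heights for the entries after the dip. A later threshold that passes through the dip at one height falls below its whole block at all greater heights (Lemma~\ref{later}). There are fewer than $p$ later blocks, so some height works for all of them.

\section{Geometric Preliminaries}

\subsection{Regression Depth}

Write the sites as $(x_t,y_t)\in\R^k\times\R^m$, for $1\le t\le n$, and let $\hat x_t=(1,x_t)\in\R^p$. The {\em vertical} hyperplanes, including the one at infinity, have equations $u\cdot\hat x=0$ with $u\ne0$. A nonvertical $k$-flat has the form $y=B\hat x$ for an $m\times p$ matrix $B$, and its {\em residuals} are $r_t=y_t-B\hat x_t$. Its regression depth is
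\begin{equation}\label{depth}
\min_{u\ne0,\ g\ne0}\ \bigl|\{t:(u\cdot\hat x_t)(g\cdot r_t)\ge0\}\bigr| .
\end{equation}
Every other $k$-flat lies in a vertical hyperplane, and its depth is at most the number of sites on that hyperplane.

For completeness we include a proof of the known half of the conjecture.

\begin{lemma}[Mizera \cite{Miz}]\label{exists}
Any $n$ sites have a $k$-flat of regression depth at least $\lceil n/N\rceil$.
\end{lemma}

\begin{proof}
We may assume that the $\hat x_t$ span $\R^p$, since otherwise we can work in their span. For a probability vector $\lambda\in\R^n$ and $\epsilon>0$, let $B_\epsilon(\lambda)$ be the least squares fit with weights $\lambda_t+\epsilon$, so that $\sum_t(\lambda_t+\epsilon)r_t\hat x_t^T=0$. It is continuous in $\lambda$. By Cramer's rule and the Cauchy--Binet formula it is a convex combination of the fits that interpolate $p$ sites with independent $\hat x_t$. Hence it is bounded independently of $\epsilon$ and $\lambda$.

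Let $\Gamma(B)$ be the set of probability vectors $\lambda$ for which $\sum_t\lambda_tr_t\hat x_t^T$ is a center point of the $n$ matrices $r_t\hat x_t^T\in\R^{pm}$. This means that every closed halfspace containing the sum contains at least $\lceil n/N\rceil$ of the matrices. The set $\Gamma(B)$ is convex and, by Rado's theorem, nonempty, and $\Gamma$ has closed graph. Kakutani's fixed point theorem gives $\lambda\in\Gamma(B_\epsilon(\lambda))$. Passing to a limit as $\epsilon\to0$, we obtain a $B$ for which the zero matrix is a center point. Each set in (\ref{depth}) is cut out by a closed halfspace through that matrix.
\end{proof}

\subsection{Sign Changes}

For a real vector $w$, let $S^-(w)$ be the number of sign changes after its zeros are deleted. Let $S^+(w)$ be the largest number of sign changes obtainable by giving signs to the zeros. A matrix is {\em strictly totally positive} if all its minors are positive. We need the classical variation diminishing property of such matrices \cite[Chapter~3]{Pin}.

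\begin{lemma}[Gantmacher and Krein]\label{vd}
If $K$ is strictly totally positive, with at least as many rows as columns, and $w\ne0$, then $S^+(Kw)\le S^-(w)$.
\end{lemma}

Here $Kw\ne0$, and a nonzero vector with $j$ zeros has $S^+\ge j$. So $Kw$ also has at most $S^-(w)$ zeros.

\begin{lemma}\label{pattern}
Let $X$ be an $n\times p$ matrix, $n\ge p$, whose $p\times p$ minors are all positive. Prescribe nonzero signs on some of the rows, with at most $k$ sign changes. Then there is a $u\ne0$ such that $Xu$ has these signs.
\end{lemma}

\begin{proof}
Otherwise the origin is in the convex hull of the signed rows. Any $p$ rows are independent, so by Carath\'eodory's theorem some $p+1$ signed rows have a dependence with positive coefficients. By Cramer's rule, a dependence among $p+1$ rows of $X$ alternates in sign. The prescribed signs therefore change at least $p=k+1$ times.
\end{proof}

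Call a sequence {\em falling} if no negative entry precedes a positive one, and {\em rising} if no positive entry precedes a negative one. If a vector is divided into $p$ consecutive blocks, its {\em twist} is formed by multiplying block $a$ by $(-1)^a$, for each $a$.

\begin{lemma}\label{count}
Suppose that block $c$ of a vector is nonnegative, the blocks before it are falling, and the blocks after it are rising. Then its twist $w$ has $S^-(w)\le k$.
\end{lemma}

\begin{proof}
Label each positive entry of block $a$ by $a$. Label each negative entry by $a+1$ if $a<c$, and by $a-1$ if $a>c$. The labels lie in $\{1,\dots,p\}$ and are nondecreasing along the vector. After twisting, an entry with label $j$ has sign $(-1)^j$.
\end{proof}

\subsection{Smoothing}

Fix $C\ge1$. An entry $w_j$ of $w\in\R^N$ is {\em dominated} if $|w_j|\le C|w_i|$ for each of its one or two neighbors $w_i$. We call $w$ {\em $C$-shallow} if $w\ne0$ and either $S^-(w)\le k$, or $w$ has a dominated entry whose deletion leaves a vector with $S^-\le k$.

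Let $n=N\ell$, and let $\tilde w\in\R^n$ be formed by repeating each entry of $w$ exactly $\ell$ times. We smooth $\tilde w$ with the $n\times n$ Gaussian kernel $K_{tt'}=q^{(t-t')^2}$, a standard device in total positivity \cite{Whi}. The next lemma says that the sign of a dominated entry does not spread beyond its own copies, however large the rest of the vector may be.

\begin{lemma}\label{kernel}
If $0<q<\min\{1/(2\,n!),\,1/(3C\ell)\}$, then $K$ is strictly totally positive. Moreover, for each $C$-shallow $w$ there is a set $J$ of at most $\ell$ indices outside which $K\tilde w$ has at most $k$ zeros and at most $k$ sign changes.
\end{lemma}

\begin{proof}
In the expansion of a minor of $K$, the diagonal term has a smaller exponent than every other term, by the rearrangement inequality. Hence each minor is between $1/2$ and $3/2$ times the product of its diagonal entries, and is positive.

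If $S^-(w)\le k$, apply Lemma~\ref{vd} and take $J=\emptyset$. Otherwise let $w_j$ be the entry to be deleted. Its deletion lowers $S^-$, so it is nonzero. Since it is dominated, its neighbors are nonzero too, and they must have the opposite sign. We may assume $w_j<0$.

Let $J$ index the $\ell$ copies of $w_j$, and let $J^+$ consist of $J$ and the one or two indices adjacent to it. Form $K'$ from $K$ by replacing the columns in $J^+$ with the single column $\sum_{t'\in J^+}\tilde w_{t'}K_{\cdot\,t'}$, and then deleting the rows in $J$. Form $w'$ from $\tilde w$ by replacing the entries in $J^+$ with a single $1$. Then $K'w'$ is the restriction of $K\tilde w$ to the complement of $J$, and $S^-(w')\le k$. By Lemma~\ref{vd} it suffices to show that $K'$ is strictly totally positive.

A minor that uses the new column equals $\sum_{t'\in J^+}\tilde w_{t'}\Delta_{t'}$, where $\Delta_{t'}>0$ is the minor of $K$ that has column $t'$ in its place. Let $t\notin J$ be the row meeting this column on the diagonal of the minor. Let $t^*$ be the index in $J^+\setminus J$ on the same side of $J$ as $t$. For $t'\in J$ we have $(t-t')^2\ge(t-t^*)^2+1$, so $\Delta_{t'}\le3q\Delta_{t^*}$. The minor is therefore at least $\tilde w_{t^*}\Delta_{t^*}(1-3C\ell q)>0$.
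\end{proof}

\section{The Construction}

\subsection{Forms and Test Vectors}

Let $Q_1=1$, and for $i=2,\dots,m$ and $1\le a\le p$ define
\[
\Lambda_i=80mQ_{i-1},\quad M_i=\Lambda_i^{p^2+1},\quad Q_i=Q_{i-1}M_i\Lambda_i^p,\quad \mu_{a,i}=M_i-\Lambda_i^{p(p-a)} .
\]
Write $Q=Q_m$. Our $N$ linear forms in $g\in\R^m$ are
\[
z_{a,1}=-g_1,\qquad z_{a,i}=\mu_{a,i}\,g_{i-1}-g_i\quad(2\le i\le m),\qquad z_{p,m+1}=g_m .
\]
We list them in lexicographic order, and block $a$ consists of the forms $z_{a,i}$. Thus the last block has $m+1$ entries and the others have $m$.

We will evaluate the forms only at finitely many {\em test vectors}. Each has $g_1=1$ and is specified by its ratios $\rho_i=g_i/g_{i-1}$, for $2\le i\le m$. The {\em base vector} has $\rho_i=M_i$ for all $i$. For $1\le c\le p$, $1\le b\le m$, and $0\le s\le p-1$, the test vector $g(c,b,s)$ has
\[
\rho_i=\begin{cases}
M_i& i<b,\\
M_i\Lambda_i^c& i=b,\\
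M_i-2\Lambda_i^{p(p-c)+s}& i>b.
\end{cases}
\]
It is meant to isolate entry $b$ of block $c$, and $s$ selects the height of the entries after the dip.

\begin{lemma}\label{shape}
At every test vector, $z_{a,1}=-1$ and $g_{i-1}\le|z_{a,i}|\le g_i\le Q_i$ for $2\le i\le m$. In particular, absolute values are nondecreasing within each block. At the base vector, $z_{a,i}<0$ for all $i\le m$. At $g(c,b,s)$, the following hold for $i\le m$.
\begin{enumerate}
\item[(a)] If $i\le b$, then $z_{a,i}$ is negative and does not depend on $s$.
\item[(b)] If $i>b$ and $a<c$, then $z_{a,i}\le-3g_{i-1}$.
\item[(c)] If $i>b$ and $a\ge c$, then $z_{a,i}$ is positive, and any increase of $s$ multiplies it by at least $40Q_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ge2$ we have $z_{a,i}=g_{i-1}(\mu_{a,i}-\rho_i)$. Since $\rho_i\le M_i\Lambda_i^p$, we have $g_i\le Q_i$, and the first claim reduces to $1\le|\mu_{a,i}-\rho_i|\le\rho_i$. When $\rho_i\ge M_i$, this follows from $0<\mu_{a,i}\le M_i-1$, and $z_{a,i}$ is negative. This covers the base vector and (a).

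For $i>b$, put $e=p(p-c)+s\le p^2-1$. Then
\[
\mu_{a,i}-\rho_i=2\Lambda_i^e-\Lambda_i^{p(p-a)},
\]
whose absolute value is at most $2\Lambda_i^{p^2-1}\le\rho_i$. If $a<c$, then $p(p-a)\ge e+1$, so the difference is at most $2-\Lambda_i\le-3$. If $a\ge c$, then $p(p-a)\le e$, so the difference is at least $1$, and increasing $s$ multiplies it by at least $\Lambda_i\ge80Q_b$. Meanwhile each $\rho_j$ with $j>b$ stays between $(1-2/\Lambda_j^2)M_j$ and $M_j$. Since $\Lambda_j\ge80m$, the factor $g_{i-1}$ keeps at least half its value.
\end{proof}

\subsection{Thresholds}

Now let $T_1,\dots,T_p$ be arbitrary linear forms on $\R^m$, the {\em thresholds}. Let $v=v(g)\in\R^N$ have the entries $v_{a,i}=z_{a,i}-T_a$. The forms $z_{a,1},\dots,z_{a,m}$ are a triangular basis, so we can write
\[
T_a=\sum_{i=1}^m\theta_{a,i}\,z_{a,i}.
\]
Put $W_{a,i}=1+\sum_{j<i}|\theta_{a,j}|$. Call the pair $(a,1)$ {\em heavy} if $\theta_{a,1}>0$. For $2\le i\le m$, call $(a,i)$ heavy if
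\[
\theta_{a,i}>\frac{8W_{a,i}}{M_i\Lambda_i^a}.
\]
All other pairs with $i\le m$ are {\em light}.

\begin{lemma}\label{light}
Fix a test vector and a block $a$. Let $I$ be a set of indices $i$ such that $(a,i)$ is light, $\theta_{a,i}>0$, and $\rho_i\le M_i\Lambda_i^{a-1}$. Then
\[
\sum_{i\in I}|\theta_{a,i}z_{a,i}|\le\frac19\Bigl(1+\sum_{i\notin I}|\theta_{a,i}z_{a,i}|\Bigr).
\]
\end{lemma}

\begin{proof}
Call the two sums $E$ and $F$. Note that $1\notin I$. All $|z_{a,j}|$ are at least one, so $W_{a,i}\le1+E+F$. For $i\in I$ we have $|z_{a,i}|\le g_i\le Q_{i-1}M_i\Lambda_i^{a-1}$, and so
\[
|\theta_{a,i}z_{a,i}|\le 8W_{a,i}Q_{i-1}/\Lambda_i\le(1+E+F)/(10m).
\]
Summing gives $10E\le1+E+F$.
\end{proof}

\begin{lemma}\label{later}
Let $a>c$, and suppose block $a$ has no heavy pair. Then for each $b$ there is at most one value of $s$ for which block $a$ of $v(g(c,b,s))$ is not rising. If $b=m$, then $v_{a,1}\le-1/2$ for every $s$.
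\end{lemma}

\begin{proof}
Sum $|\theta_{a,i}z_{a,i}|$ over the indices with $\theta_{a,i}<0$, letting $A$ be the part with $i\le b$ and $D_s$ the part with $i>b$. By Lemma~\ref{shape}, $A$ does not depend on $s$, and these indices contribute $A-D_s$ to $T_a$. Since $c\le a-1$, Lemma~\ref{light} applies to all the indices with $\theta_{a,i}>0$. Thus
\begin{equation}\label{two}
8A-10D_s-1\ \le\ 9T_a\ \le\ 10A-8D_s+1 .
\end{equation}

If $T_a\ge-1/2$, then $v_{a,i}\le-1/2$ for $i\le b$. The remaining entries of the block are nondecreasing, so the block is rising. When $b=m$ we have $D_s=0$, and by (\ref{two}) this case always holds.

Otherwise, consider the least $s$ for which $T_a<-1/2$. The left inequality in (\ref{two}) gives $D_s\ge(1+A)/3$. For every $s'>s$, Lemma~\ref{shape}(c) then gives $D_{s'}\ge13Q_b(1+A)$, and the right inequality in (\ref{two}) gives $T_a<-Q_b$ at $g(c,b,s')$. Every $z_{a,i}$ is at least $-Q_b$ there. So for all $s'>s$ the block is positive, and in particular rising.
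\end{proof}

\begin{lemma}\label{own}
Suppose $(c,b)$ is heavy and $(c,i)$ is light for $b<i\le m$. Then at $g(c,b,s)$, for every $s$, we have $v_{c,b}\ge-2Q$, and all other entries of block $c$ are at least $1/2$.
\end{lemma}

\begin{proof}
Let $L=\sum_{i<b}|\theta_{c,i}z_{c,i}|$ and $H=\theta_{c,b}|z_{c,b}|>0$. Let $D$ be the sum of $|\theta_{c,i}z_{c,i}|$ over the $i>b$ with $\theta_{c,i}<0$. For $i>b$ we have $\rho_i\le M_i$, so Lemma~\ref{light} applies to the $i>b$ with $\theta_{c,i}>0$. Hence
\[
T_c\le L-H-D+(1+L+H+D)/9\le(10L-8H+1)/9 .
\]
If $b=1$, this gives $T_c\le1/9$. If $b\ge2$, then $L\le(W_{c,b}-1)g_{b-1}$. Also $|z_{c,b}|\ge g_{b-1}M_b\Lambda_b^c/2$, so heaviness gives $H\ge4W_{c,b}\,g_{b-1}$. Therefore $T_c\le-3g_{b-1}$, and $v_{c,i}\ge2g_{b-1}\ge2$ for $i<b$. In both cases $T_c\le1/9$, so $v_{c,i}\ge8/9$ for $i>b$, and $v_{c,b}\ge-Q-1/9$.
\end{proof}

\begin{lemma}\label{key}
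For any thresholds $T_1,\dots,T_p$ there is a test vector $g$ such that the twist of $v(g)$ is $4Q$-shallow.
\end{lemma}

\begin{proof}
If $m=1$, take $g=1$. The last two entries of $v$ differ, so $v\ne0$. An entry of least absolute value is dominated, and its deletion leaves only $k+1$ entries. From now on let $m\ge2$.

If no pair is heavy, take the base vector. Let $A$ be the sum of $|\theta_{a,i}z_{a,i}|$ over the $i$ with $\theta_{a,i}<0$. By Lemma~\ref{light}, $T_a\ge A-(1+A)/9\ge-1/9$ for each $a$. So every entry of $v$ but the last is at most $-8/9$, and deleting the last entry from the twist leaves $k$ sign changes. That entry is dominated, because $|v_{p,m+1}|\le|v_{p,m}|+2Q\le4Q|v_{p,m}|$.

Otherwise let $(c,b)$ be the lexicographically last heavy pair. There are $p$ values of $s$ and at most $p-1$ blocks after block $c$. By Lemma~\ref{later} we can choose $s$ so that all those blocks are rising at $g=g(c,b,s)$. By Lemma~\ref{shape} the blocks before $c$ are nonincreasing, hence falling. By Lemma~\ref{own} block $c$ is positive except possibly at $v_{c,b}$, and in particular $v\ne0$. If $v_{c,b}\ge0$, Lemma~\ref{count} finishes the proof. So assume $-2Q\le v_{c,b}<0$. By the same lemma, deleting this entry from the twist leaves at most $k$ sign changes, and we are done if it is dominated.

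Its neighbors within block $c$ are at least $1/2$. If its right neighbor is in the next block, then $b=m$, and that neighbor is at most $-1/2$ by Lemma~\ref{later}. Thus $v_{c,b}$ is dominated unless $b=1$, $c>1$, and its left neighbor $\omega=v_{c-1,m}$ satisfies $|\omega|<\min\{1/2,|v_{c,1}|\}$.

In this last case we delete $\omega$ instead. By Lemma~\ref{shape}, $z_{c-1,m}\le-3g_{m-1}$, while $z_{c-1,i}\ge-g_{m-1}$ for $i<m$. So the other entries of block $c-1$ are at least $\omega+2>1$, and $\omega$ is dominated. After its deletion block $c-1$ is positive. Block $c$ is rising, since only its first entry is negative. Lemma~\ref{count} now applies with $c-1$ in place of $c$.
\end{proof}

\section{The Proof}

We now build the sites. Their independent variables come from the smoothed indicator vectors of the blocks, and their dependent variables from the smoothed forms. Fitting a flat then amounts to subtracting one threshold from each block.

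\begin{theorem}\label{main}
For all $0\le k<d$ and all $n$, there are $n$ sites in $\R^d$ for which every $k$-flat has regression depth at most $\lceil n/N\rceil+k$, where $N=(k+1)(d-k)+1$.
\end{theorem}

\begin{proof}
Removing sites cannot increase depth, so we may assume $n=N\ell$. Let $K$ be given by Lemma~\ref{kernel} with $C=4Q$. Let $e_a\in\R^N$ be the indicator vector of block $a$, and let $f(g)\in\R^N$ be the twist of the vector of forms $z_{a,i}(g)$. Let $X$ be the $n\times p$ matrix with columns $K\tilde e_a$, and define the $n\times m$ matrix $Y$ by $Yg=K\widetilde{f(g)}$. The blocks are consecutive, so by multilinearity each $p\times p$ minor of $X$ is a sum of minors of $K$, and is positive.

Write $X_t$ and $Y_t$ for the rows of these matrices, and let $\xi_t>0$ be the sum of the entries of $X_t$. The sites are
\[
x_t=(X_{t,1},\dots,X_{t,k})/\xi_t,\qquad y_t=Y_t/\xi_t .
\]
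The vector $\xi_t\hat x_t$ is the image of $X_t$ under an invertible linear map that does not depend on $t$. Hence the sign patterns of $(u\cdot\hat x_t)_t$ are exactly those of the column space of $X$. In particular a vertical hyperplane contains at most $k$ sites, so vertical flats have depth at most $k$.

Consider a flat $y=B\hat x$. There are vectors $\beta_a\in\R^m$ with $\xi_tB\hat x_t=\sum_aX_{t,a}\beta_a$ for all $t$. Define the thresholds $T_a(g)=(-1)^a\,g\cdot\beta_a$. Then the twist of $v(g)$ is $w=f(g)-\sum_a(g\cdot\beta_a)e_a$, and
\[
\xi_t\,(g\cdot r_t)=(K\tilde w)_t\qquad\text{for all }t .
\]
Choose $g$ by Lemma~\ref{key}. By Lemma~\ref{kernel}, outside a set $J$ of at most $\ell$ sites the sequence $g\cdot r_t$ has at most $k$ zeros and at most $k$ sign changes. By Lemma~\ref{pattern} there is a $u\ne0$ with $(u\cdot\hat x_t)(g\cdot r_t)<0$ whenever $t\notin J$ and $g\cdot r_t\ne0$. For this $u$ and $g$, the set in (\ref{depth}) has at most $\ell+k$ elements.
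\end{proof}

Some additive term is unavoidable, since any $k+1$ sites lie on a $k$-flat. Letting $n$ grow and using Lemma~\ref{exists}, we obtain the conjecture.

\begin{corollary}
$R(d,k)=(k+1)(d-k)+1$ for all $0\le k<d$. In particular, $R(d,k)=R(d,d-k-1)$.
\end{corollary}

\section{Measures and Partitions}

The sites of Theorem~\ref{main} are very unevenly scaled, but the bound does not rely on any exact degeneracy. For a probability measure, define the depth of a flat as the least measure of one of its double wedges.

\begin{corollary}
For each $\epsilon>0$ there is a probability measure on $\R^d$, with a smooth density, for which every $k$-flat has regression depth at most $1/N+\epsilon$.
\end{corollary}

\begin{proof}
Take the sites above with $n=N\ell\ge k/\epsilon$. Each projective $k$-flat has a closed double wedge that misses all but $\ell+k$ sites. The wedge can be varied continuously with the flat, so all nearby flats have wedges missing fixed small balls around the same sites. The space of projective $k$-flats is compact, so one radius works for all flats. Spread mass $1/n$ smoothly over the ball of this radius around each site.
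\end{proof}

Bern and Eppstein also asked for the least constant $T(d,k)$ such that any $n$ sites can be split into $\lceil n/T(d,k)\rceil$ subsets, with one $k$-flat having nonzero depth in each. Tverberg's theorem is the case $k=0$. The case $k=d-1$ is the partition conjecture of Rousseeuw and Hubert, treated by Schnider and Sober\'on \cite{SS}. The depth of the flat is at least the number of subsets, so Theorem~\ref{main} gives $T(d,k)\ge N$.

In the other direction, Karasev and Matschke \cite{KM} showed that any $(h-1)N+1$ sites have such a partition into $h$ subsets when $h$ is a prime power. The ratio of consecutive primes tends to one. So for fixed $d$ and $k$, the number of subsets that can be guaranteed is $(1+o(1))\,n/N$.

\section{Finding Deep Flats}

We turn to algorithms for rational input, with $d$ part of the input. The first is a direct application of a recent theorem of Hajiaghayi \cite{Haj}: given at least $(h-1)(e+1)+1$ rational points in $\R^e$, one can find in expected polynomial time a partition into $h$ subsets together with a point common to their convex hulls.

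\begin{theorem}
Let $N'=N+k(k+3)/2$. A $k$-flat of regression depth at least $\lceil n/N'\rceil$ can be found in expected polynomial time.
\end{theorem}

\begin{proof}
The pairs $(\hat x_t\hat x_t^T,\ y_t\hat x_t^T)$ lie in an affine space of dimension $p(p+1)/2-1+pm=N'-1$. Split them into $\lceil n/N'\rceil$ subsets whose hulls share a point $(H,G)$. For each subset, $BH=G$ is the system of normal equations of a weighted least squares problem, so it has a solution $B$. For this $B$, each subset has convex weights with $\sum\lambda_tr_t\hat x_t^T=0$. Therefore each set in (\ref{depth}) meets every subset.
\end{proof}

Since $N'/N\le1+(k+2)/(2(d-k))$, Theorem~\ref{main} shows that this guarantee is asymptotically optimal when $k=o(d)$. It is optimal up to a constant factor whenever $k/d$ is bounded away from one.

For hyperplanes we do better by minimizing absolute deviations after putting the data in radial isotropic position. This combination was used by Diakonikolas, Park, and Tzamos \cite{DPT} for regression with Massart noise, and Cherapanamjeri \cite{Che} used radial isotropy for approximate center points. We need the following result of Diakonikolas, Tzamos, and Kane \cite{DTK}. Given $n$ nonzero vectors $a_t\in\R^d$, a randomized algorithm, polynomial in the input size and $1/\epsilon$, finds with high probability one of two things. Either it finds an invertible $A$ for which the unit vectors $Aa_t/\|Aa_t\|$ have second moment at least $(1-\epsilon)/d$ in every direction, or it finds a proper subspace $V$ containing more than $(n/d)\dim V$ of the vectors.

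\begin{theorem}
A hyperplane of regression depth at least $\lceil n/(2d)\rceil$ can be found with high probability in polynomial time.
\end{theorem}

\begin{proof}
Run this algorithm on the vectors $\hat x_t\in\R^d$ with $\epsilon=1/(4n)$, recursing into the subspace whenever one is returned. We end with a subspace $V$, a set $I$ of at least $(n/d)\dim V$ vectors in it, and a map $A$ on $V$. For $t\in I$, choose rational weights with $1\le\omega_t\|A\hat x_t\|\le1+\epsilon$. For any $u$, the numbers $f_t=\omega_t\,u\cdot\hat x_t$ then satisfy
\[
\max_I f_t^2\le\tau\sum_I f_t^2,\qquad \tau=\frac{(1+\epsilon)^2d}{(1-\epsilon)n}.
\]
It follows that $\max_I|f_t|\le\tau\sum_I|f_t|$.

Minimize $\sum_I\omega_t|r_t|$ by linear programming. At the optimum there are $\sigma_t\in[-1,1]$, equal to the sign of $r_t$ when $r_t\ne0$, with $\sum_I\omega_t\sigma_t\hat x_t=0$. Thus $\sum_I\sigma_tf_t=0$. A site with $f_tr_t<0$ contributes $-|f_t|$ to this sum, so the sites with $f_tr_t\ge0$ carry at least half of $\sum_I|f_t|$. If some $f_t$ is nonzero, their number is at least $1/(2\tau)>(n-1)/(2d)$, and hence at least $\lceil n/(2d)\rceil$. If all $f_t$ vanish, their number is $|I|\ge n/d$.
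\end{proof}

We do not know whether the exact bound $\lceil n/N\rceil$ can be reached in polynomial time, even for hyperplanes.

\begin{thebibliography}{99}

\bibitem{ABET} N.~Amenta, M.~Bern, D.~Eppstein, and S.-H.~Teng. Regression depth and center points. {\em Discrete Comput. Geom.} 23:305--323, 2000.

\bibitem{BE} M.~Bern and D.~Eppstein. Multivariate regression depth. {\em Discrete Comput. Geom.} 28:1--17, 2002. arXiv:cs/9912013.

\bibitem{Che} Y.~Cherapanamjeri. Computing approximate centerpoints in polynomial time. {\em Proc. 65th IEEE Symp. Foundations of Computer Science}, 2024.

\bibitem{DPT} I.~Diakonikolas, J.~Park, and C.~Tzamos. ReLU regression with Massart noise. arXiv:2109.04623, 2021.

\bibitem{DTK} I.~Diakonikolas, C.~Tzamos, and D.~M.~Kane. A strongly polynomial algorithm for approximate Forster transforms and its application to halfspace learning. arXiv:2212.03008, 2022.

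\bibitem{Gao} C.~Gao. Robust regression via multivariate regression depth. arXiv:1702.04656, 2017.

\bibitem{Haj} M.~Hajiaghayi. Exact Tverberg partitions and colorful Carath\'eodory in polynomial time. arXiv:2612.17339, 2026.

\bibitem{KM} R.~Karasev and B.~Matschke. Projective center point and Tverberg theorems. {\em Discrete Comput. Geom.} 52, 2014. arXiv:1207.2204.

\bibitem{Miz} I.~Mizera. On depth and deep points: a calculus. {\em Ann. Statist.} 30:1681--1736, 2002.

\bibitem{Pin} A.~Pinkus. {\em Totally Positive Matrices}. Cambridge University Press, 2010.

\bibitem{Rad} R.~Rado. A theorem on general measure. {\em J. London Math. Soc.} 21:291--300, 1946.

\bibitem{RH1} P.~J.~Rousseeuw and M.~Hubert. Regression depth. {\em J. Amer. Statist. Assoc.} 94:388--402, 1999.

\bibitem{RH2} P.~J.~Rousseeuw and M.~Hubert. Depth in an arrangement of hyperplanes. {\em Discrete Comput. Geom.} 22:167--176, 1999.

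\bibitem{SS} P.~Schnider and P.~Sober\'on. Combinatorial depth measures for hyperplane arrangements. {\em Proc. 39th Symp. Computational Geometry}, 2023. arXiv:2302.07768.

\bibitem{Whi} A.~M.~Whitney. A reduction theorem for totally positive matrices. {\em J. Analyse Math.} 2:88--92, 1952.

\end{thebibliography}

\end{document}
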